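# The Sturmfels–Sullivant conjecture is false: the growth rate of phylogenetic complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Sullivant conjectured that the phylogenetic ideals of a finite abelian group $G$ are generated in degree at most $|G|$. We show that this fails for $\mathbb Z_{12}$ and for all but finitely many $G$. The degree actually required, $\phi(G)$, satisfies
$$|G|^{0.918\ldots-o(1)}\le\log\phi(G)\le|G|^{1+o(1)},$$
and both exponents are attained. For elementary abelian groups the exponent is determined by the cap set constant. We also show that the Donten-Bury–Michałek intersection conjecture fails for every number $n\ge4$ of leaves, but holds when $n\ge5|G|^5$.

## 1. Introduction

Let $G$ be an abelian group of order $q\ge2$, and let $n\ge3$. A *flow* is a vector $x\in G^n$ whose entries sum to zero. Write $x(S)=\sum_{i\in S}x_i$.

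Let $T$ be a tree with leaf set $[n]$ and no vertex of valence two. For an edge $e$, let $S_e$ be the set of leaves on one side of $e$. In Fourier coordinates, the ideal $I(G,T)$ of the group-based model is the kernel of the monomial map
$$\xi_x\longmapsto\prod_e t_{e,x(S_e)},$$
where there is one variable $\xi_x$ for each flow.

Let $\phi(G,T)$ be the largest degree of a minimal generator of $I(G,T)$. Write $\phi(G,n)$ when $T$ is the claw tree with $n$ leaves. The *phylogenetic complexity* of $G$ is $\phi(G)=\sup_n\phi(G,n)$. By [SS], $\phi(G,T)$ is at most the maximum of $2$ and the numbers $\phi(G,k)$, where $k$ runs over the valences of inner vertices.

### Previous results

Two conjectures have guided the subject.

* **Sturmfels–Sullivant** [SS, Conjecture 29]: $\phi(G)\le|G|$.
* **Donten-Bury–Michałek** [DM], [M1]: for $n\ge4$, the ideal of the claw tree is the sum of the ideals of the other trees with $n$ leaves.

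The first conjecture holds for $\mathbb Z_2$ [SS], $\mathbb Z_3$ [M3] and $\mathbb Z_2^2$ [MV2]. It holds on a Zariski open set, by [M1] for $\mathbb Z_2^2$ and by [CFM] for every $G$. After set-theoretic [DE] and scheme-theoretic [M2] finiteness theorems, Michałek and Ventura [MV1] proved that $\phi(G)$ is finite. To my knowledge, no explicit general upper bound has been stated, and no group with $\phi(G)>|G|$ was known. For general $G$, the second conjecture was known for $n>q^{\phi(G)}+1$ [DM].

### New results

Let $\psi(G)$ be the least $d$ such that the variety of the tripod ($n=3$) is cut out *as a set* by polynomials of degree at most $d$. Setting to zero the variables of all flows not supported on three chosen leaves maps $I(G,T)$ onto the tripod ideal. Hence
$$\psi(G)\le\phi(G,3)\le\phi(G,T)$$
for every $T$, and our lower bounds apply to every tree.

Put
$$\theta_m=\min_{t>0}\frac{1+t+\dots+t^{m-1}}{t^{(m-1)/3}},\qquad \gamma=\log_2\theta_2=\log_23-\tfrac23=0.918\ldots$$
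The number $\theta_3=2.755\ldots$ is the Ellenberg–Gijswijt cap set constant.

**Theorem A.** $\psi(\mathbb Z_{12})\ge18$.

**Theorem B.** There is an absolute constant $C$ such that every abelian group of sufficiently large order $q$ satisfies
$$q^{\gamma}e^{-C\sqrt{\log q}}\le\log\psi(G)\le\log\phi(G)\le Cq\log^4q.$$

**Theorem C.**

1. For $q\ge576$ we have $\psi(\mathbb Z_q)\ge2^{\lfloor q/576\rfloor}$. For trees of bounded valence, $\phi(\mathbb Z_q,T)=2^{\Theta(q)}$.
2. For a fixed prime power $m$ and $k\to\infty$,
$$\theta_m^k\,e^{-O(\sqrt k)}\le\log\psi(\mathbb Z_m^k)\le\log\phi(\mathbb Z_m^k)\le O(k^6\theta_m^k).$$

In particular,
$$\liminf_{|G|\to\infty}\frac{\log\log\phi(G)}{\log|G|}=\log_23-\frac23,\qquad \limsup_{|G|\to\infty}\frac{\log\log\phi(G)}{\log|G|}=1.$$

**Theorem D.**

1. For every $n\ge4$ there is a finite abelian group for which the Donten-Bury–Michałek conjecture fails, even set-theoretically.
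2. If $n\ge5q^5$, the conjecture holds, and $\phi(G,n)\le\max\{2,\phi(G,n-1)\}$.

### Results used

A *tricolored sum-free set* is a family of triples $(a_i,b_i,c_i)$ such that $a_i+b_j+c_l=0$ exactly when $i=j=l$. Let $\operatorname{sf}(G)$ be the largest size of such a family in $G$. The *Davenport constant* $D=D(G)\le q$ is the least integer such that every sequence of $D$ elements has a nonempty zero-sum subsequence.

* **(F1)** For fixed $m\ge2$, $\operatorname{sf}(\mathbb Z_m^k)\ge\theta_m^ke^{-O(\sqrt k)}$ [KSS, Theorem 2], [P].
* **(F2)** For prime powers $m$, $\operatorname{sf}(\mathbb Z_m^k)\le3\theta_m^k$ [B+, Theorem 4.14], and $D(\mathbb Z_m^k)=k(m-1)+1$ [O].
* **(F3)** In a normed space of dimension $\rho$, vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $\rho$ [GS].
* **(F4)** Let $A$ be an integer $a\times b$ matrix of rank $a$ whose maximal minors have absolute value at most $\Delta$. Its toric ideal is generated in degree at most $(a+1)(b-a)\Delta$ [St, Theorem 4.7].

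## 2. Tables, moves and faces

A *table* $u$ is a finite multiset of flows, called its rows. Its *degree* is the number of rows, and $u_x$ is the multiplicity of the row $x$. The *values* of $x$ are the pairs $(i,x_i)$. Put $\chi(x)=\sum_ie_{i,x_i}$, and extend $\chi$ additively to tables. Tables $u,v$ are *compatible* if $\chi(u)=\chi(v)$. The binomials $\xi^u-\xi^v$ of compatible pairs span the claw ideal.

A *move of degree $k$* replaces $k$ rows by a compatible table. As usual, $\phi(G,n)\le k$ if and only if moves of degree at most $k$ connect all compatible tables.

Call compatible tables of degree $d$ *linked* if moves of degree less than $d$ connect them. Compatible tables with a common row are linked. If all compatible tables of degree at least $B$ are linked, then $\phi(G,n)\le B$.

If $x(S)=y(S)$, we may exchange the entries of $x$ and $y$ on $S$. We call this quadratic move a *swap*. The definition of $D$ gives the following.

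**Lemma 2.1.** For any rows $x,y$ and any set $S$ of columns, all but fewer than $D$ elements of $S$ can be partitioned into sets $I$ with $|I|\le D$ and $x(I)=y(I)$. ∎

**Lemma 2.2.** Swaps transform any table into one with at most $nq^2$ distinct rows.

*Proof.* Regard a flow $x$ as a path with arcs $(i,\,x_1+\dots+x_{i-1},\,x_i)$. There are at most $nq^2$ possible arcs, and swaps on initial segments of $[n]$ preserve the multiset of arcs. If a table uses every arc of $x$, such swaps produce a row equal to $x$, one entry at a time.

Choose a row $x$. Produce copies of it and set them aside until one of its arcs is exhausted. Repeat with the remaining table. ∎

A set $E$ of flows is a *face* if there are functions $f_i:G\to\mathbb R\cup\{\infty\}$ such that $\sum_if_i(x_i)\ge0$ for all flows, with equality exactly on $E$. A table compatible with a table supported on $E$ is itself supported on $E$. So setting the other variables to zero maps the ideal onto the toric ideal of $E$.

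We identify a tripod flow $(a,b,-a-b)$ with the pair $(a,b)$. To specify a face, it suffices to give sets $A,B,C\subseteq G$ and real weights satisfying
$$f(a)+g(b)\ge h(a+b)\quad\text{whenever }a\in A,\ b\in B,\ a+b\in C.$$
The face consists of those pairs for which equality holds.

**Lemma 2.3.** Suppose the integer relations among the vectors $\chi(x)$, for $x$ in a tripod face $E$, are the multiples of one relation of degree $d$. Then $\psi(G)\ge d$.

*Proof.* The toric ideal of $E$ is principal, generated in degree $d$. Every element of the tripod ideal of smaller degree therefore vanishes on the coordinate subspace $\mathbb C^E$. That subspace is not contained in the variety. ∎

We use the following identity, in the spirit of Strassen's quadratic degenerations of tensors:
$$(2i^2-i)+(2j^2+j)-(i+j)^2=(i-j)(i-j-1).\tag{1}$$
For integers $i,j$ it is nonnegative, and it vanishes exactly when $i-j\in\{0,1\}$.

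## 3. Two explicit counterexamples

**Proof of Theorem A.** Write $(i,j)\in\mathbb Z_4\times\mathbb Z_3$ as $ij$, with $i\in\{0,1,2,3\}$. Take
$$A=\{0,1,2\}\times\mathbb Z_3,\qquad B=\{00,01,10,12\},\qquad C=(\{0,3\}\times\mathbb Z_3)\cup\{11,12,22\}.$$
First coordinates of elements of $A$ and $B$ add without wrapping around, so the weights in (1) define a face. It consists of the 18 pairs occurring in
$$\prod_{j\in\mathbb Z_3}\big(\xi_{0j,01}^2\,\xi_{2j,10}\big)\,(\xi_{11,00}\,\xi_{12,00}\,\xi_{10,12})^3-\prod_{j\in\mathbb Z_3}\big(\xi_{0j,00}^2\,\xi_{2j,12}\big)\,(\xi_{10,01}\,\xi_{11,01}\,\xi_{12,10})^3.$$

Each element of $A$ occurs as $a$ in exactly two pairs, and each element of $C$ occurs as $a+b$ in exactly two pairs. These incidences arrange the pairs in three 6-cycles, one for each first coordinate of $a$. In a relation, the coefficients on these cycles must alternate, say as $\pm s_0$, $\pm s_1$ and $\pm s_2$.

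With signs as in the display, the four conditions coming from $B$ reduce to $3s_0=2s_1$ and $s_1=3s_2$. So the relations are the multiples of $(s_0,s_1,s_2)=(2,3,1)$. This is the displayed binomial, of degree 18. Apply Lemma 2.3. ∎

**Proof of Theorem D(1).** Let $\Lambda\subset\mathbb Z^{n\times n}$ consist of the matrices $(\alpha_a+\beta_b)_{a,b}$. A matrix in $\Lambda$ with a zero row has constant rows. In the group $\mathbb Z^{n\times n}/\Lambda$, allow at leaf $i$ only the classes of the unit matrices $E_{ab}$ with $a+b\equiv i\pmod n$. These classes are distinct.

An allowed flow corresponds to a $0/1$ matrix in $\Lambda$ with $n$ ones, that is, to a full row or a full column. So we have a face $E$ of $2n$ flows. On the claw tree they satisfy the relation "sum of rows = sum of columns".

Let $2\le|S|\le n/2$. We claim that the sums $x(S)$, for $x\in E$, are distinct. After transposing if necessary, the difference of two of them is represented by a nonzero matrix that has a zero row and at most $|S|+1<n$ nonzero entries in each row. Such a matrix is not in $\Lambda$.

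Pass to a finite quotient $G$ that preserves the finitely many non-equalities used. On any tree with an inner edge, the flows of $E$ satisfy no relation. Thus $\mathbb C^E$ lies in the variety of every such tree, but not in that of the claw tree. ∎

## 4. Lower bounds

We construct a chain of gadgets, each of which doubles a coefficient. Repeated doubling also underlies the universality theorem of De Loera and Onn [DO]. Here the issue is to fit as long a chain as possible into $G$.

Let $Q$ be an abelian group. A bipartite graph with finite sides $A,B\subseteq Q$ is *exposed* if there are weights $f:A\to\mathbb R$ and $g:B\to\mathbb R$ with the following property: each edge $(a,b)$ is the unique minimizer of $f+g$ among the pairs in $A\times B$ with sum $a+b$. In particular, distinct edges have distinct sums.

Subgraphs of exposed graphs are exposed. Adding weights shows that the tensor product of two exposed graphs is exposed in the product group.

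Let $\Pi_\ell$ be the path with both sides $\{0,\dots,\ell-1\}$ and edges given by $a-b\in\{0,1\}$. By (1), it is exposed in $\mathbb Z$. For finite $Q$, let $\lambda(Q)$ be the largest $\ell$ such that a copy of $\Pi_\ell$ is exposed in $Q$. Then $\lambda(\mathbb Z_m)\ge m/2$.

**Lemma 4.1.** The product $\Pi_k\times\Pi_l$ contains $\Pi_{\lceil kl/2\rceil}$. Hence $\lambda(Q\times Q')\ge\lambda(Q)\lambda(Q')/2$.

*Proof.* We may assume $k\ge2$. For even $j$, traverse $a_{0j},b_{0j},\dots,a_{k-1,j},b_{k-1,j}$. For odd $j$, traverse $a_{k-1,j},b_{k-2,j},\dots,a_{1j},b_{0j}$. These paths concatenate for $j=0,\dots,l-1$. Each has at least $k-1\ge k/2$ vertices on each side. ∎

**Lemma 4.2.** Let $Q$ be a finite abelian group.

1. If $R$ is a product of seven nontrivial finite cyclic groups, then $\log_2\psi(Q\times R)\ge\lambda(Q)$.
2. If $N\ge576$, then $\log_2\psi(Q\times\mathbb Z_N)\ge\frac12\lambda(Q)\lfloor N/576\rfloor$. For trivial $Q$, the factor $\frac12$ can be omitted.

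*Proof.* Start with a graph exposed in a group $Q'$. Let $H$ be a product of two nontrivial cyclic groups, with generators $h_0,h_1$. We work in $Q'\times H$.

Replace each $a\in A$ by the *square* $\{a\}\times\{0,h_0,h_1,h_0+h_1\}$. Give each $b\in B$ a direction $h\in\{h_0,h_1\}$, and replace it by the *segment* $\{b\}\times\{0,h\}$. Suppose $(a,b)$ is an edge and $b$ has direction $h$. To *attach* a side $\{s,s+h\}$ of the square to the segment means to take the two pairs
$$\big((a,s),(b,h)\big)\quad\text{and}\quad\big((a,s+h),(b,0)\big).$$
Both have sum $(a+b,s+h)$, and different attachments have different sums. Any set of attachments is a face: allow only their sums, keep the weights $f,g$, and give the sum above the weight $f(a)+g(b)$.

Suppose each side of each square is attached exactly once. A relation on this face is subject to three kinds of conditions.

* The sums force the two pairs of an attachment to have coefficients $c$ and $-c$.
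* The corners of a square $a$ force its two sides in each direction to have $c=s_a$ and $c=-s_a$, for a single integer $s_a$.
* At each segment, the numbers $c$ of the attached sides must sum to zero.

Thus each square is an arc in each of two directed graphs. Their vertices are the segments of direction $h_0$ and of direction $h_1$, respectively. The relations are exactly the vectors $(s_a)$ that are circulations in both graphs.

Take three squares $a_i,a_i',a_i''$ and five segments at each level $i=0,\dots,\ell-1$.

* In the first graph, the squares of level $i$ form a directed triangle on three segments of level $i$.
* In the second graph, for $i<\ell-1$, the squares $a_i'$ and $a_i''$ are parallel arcs between the other two segments of level $i$, and $a_{i+1}$ is the opposite arc. The remaining squares $a_0,a'_{\ell-1},a''_{\ell-1}$ are loops at their own levels.

A common circulation takes a single value $s_i$ on level $i$, and $s_{i+1}=2s_i$. So the relation lattice has one generator, of degree $12(2^\ell-1)\ge2^\ell$.

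The attachments use a subgraph of $\Pi_\ell\times K_{4,8}$. The graph $K_{4,8}$ is exposed in any product of five nontrivial cyclic groups: take the sides $\{0,1\}^2\times0$ and $0\times\{0,1\}^3$, for which all sums are distinct. Lemma 2.3 gives part 1.

For part 2, put $k=\lfloor N/576\rfloor$. Perform the construction in $Q\times\mathbb Z\times\mathbb Z^7$, using a path in $\Pi_{\lambda(Q)}\times\Pi_k$. All vertices, and all sums of a vertex from each side, lie in
$$Q\times[0,2k-2]\times[0,1]^5\times[0,2]^2.$$
The box has at most $576k$ integer points. Mixed-radix notation gives a homomorphism $\mathbb Z^8\to\mathbb Z_N$ that is injective on it. This transfers the face to $Q\times\mathbb Z_N$. ∎

**Proof of Theorem C(1).** Lemma 4.2(2) gives the lower bound. The matrix of the claw tree has $nq$ rows and $q^{n-1}$ columns, each of Euclidean norm $\sqrt n$. Hadamard's inequality and (F4) give $\phi(G,n)\le2^{O_n(q)}$. The reduction to claw trees completes the proof. ∎

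**Lemma 4.3.** If $\operatorname{sf}(Q_0)\le|Q|$ and $m\ge2$, then
$$\lambda(Q\times Q_0\times\mathbb Z_m^3)\ge\operatorname{sf}(Q_0)\,\lambda(Q).$$

*Proof.* Let $(a_i,b_i,c_i)$ be a largest tricolored sum-free set in $Q_0$. Take an exposed copy of $\Pi_{\lambda(Q)}$ and delete its end in $B$. For each $i$, make a copy of the remaining path, with vertices $(a,a_i,0)$ and $(b,b_i,0)$ and the old weights.

Join the two ends of copy $i$ to new $B$-vertices $(0,b_i,e_1)$ and $(0,b_i,e_2)$, respectively. Choose distinct elements $t_i\in Q$. Join $(0,b_i,e_2)$ to $(0,b_{i+1},e_1)$ through a new $A$-vertex $(t_i,0,e_3)$. Give the new vertices weight zero. The result is a path of the required length.

The last coordinate of a sum determines the kinds of both summands. Moreover, $a_j+b_l=a_i+b_i$ forces $j=l=i$. So an old edge competes only with pairs in its own copy, and the sum of a new edge has no other representation. Hence the path is exposed. ∎

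Write $k=k_0+k_1+3$ with $k_0\le k_1\le k_0+1$, and apply Lemma 4.3 recursively with $Q_0=\mathbb Z_m^{k_0}$ and $Q=\mathbb Z_m^{k_1}$. By (F1),
$$\lambda(\mathbb Z_m^k)\ge\theta_m^k\,e^{-O_m(\sqrt k)}.\tag{2}$$
Together with Lemma 4.2(1), this proves the lower bound in Theorem C(2).

**Proof of the lower bound in Theorem B.** We first check that $\theta_m\ge m^\gamma$ for every prime power $m$. Equality holds for $m=2$.

The distribution $p_j=2(m-j)/(m(m+1))$ on $\{0,\dots,m-1\}$ has mean $(m-1)/3$. By weighted AM–GM, $\log\theta_m$ is at least its entropy $\mathrm H(p)$. For $m=3,4,5,7,8$, the ratio $\mathrm H(p)/\log m$ exceeds $0.920$, $0.923$, $0.925$, $0.929$, $0.931$, respectively.

In general, $p$ is a mixture of the uniform distribution, with weight $1/(m+1)$, and the discretization of the density $2(1-t)$ on $[0,1]$. Convexity of relative entropy gives
$$\log m-\mathrm H(p)\le\tfrac m{m+1}\big(\log2-\tfrac12\big).$$
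The right side is at most $(1-\gamma)\log m$ for $m\ge9$.

Now fix $m_0\ge576$ such that $m/4\ge m^\gamma$ for $m\ge m_0$. Decompose a finite abelian group $Q$ into cyclic groups of prime power order, and apply Lemma 4.1. Each factor of order $m\ge m_0$ contributes at least $m/4$. For the boundedly many smaller orders, use (2). This gives
$$\lambda(Q)\ge|Q|^\gamma e^{-O(\sqrt{\log|Q|})}.$$
If $G$ has a cyclic factor of order at least $m_0$, apply Lemma 4.2(2). Otherwise split off seven factors, each of bounded order, and apply Lemma 4.2(1). ∎

## 5. Polynomially many leaves suffice

We prove Theorem D(2). The strategy of distinguishing frequent from rare entries, and making two columns agree, is from [MV1]. The polynomial bound comes from Claim 2 below.

Let $u,v$ be compatible of degree $d$, with $n\ge5q^5$. Translate each column so that $0$ is a most frequent entry. This does not affect which swaps are possible.

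For $g\ne0$, let $H_g$ be a set of $5q^4$ columns in which $g$ occurs most often. Two columns, say 1 and 2, lie in no $H_g$. Call $(x_1,x_2)$ the *head* of a row $x$. Let $m(g)$ be the larger of the numbers of occurrences of $g$ in columns 1 and 2. Every column in $H_g$ contains $g$ at least $m(g)$ times.

Call $g$ *rare* if $m(g)<d/(2q^2)$, and *frequent* otherwise. The element $0$ is frequent. A row is *clean* if its head has no rare entry. Fewer than $d/q$ rows are not clean, so each head column has a zero in a clean row.

In the following claims, $F$ is a set of at most $q$ columns outside the head, and these columns must be left untouched.

**Claim 1.** Let $g\ne0$. Suppose that rows $y,z$ have $y_l=g$ and $z_l=0$ in $2q$ columns $l\notin F\cup\{1,2\}$. Then swaps can exchange any $g$ with any $0$ in the same head column, without changing other head entries. The hypothesis always holds for frequent $g$.

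*Proof.* Let $x_j=g$ and $x'_j=0$ be the entries to be exchanged. On the $2q$ columns, at most two transpositions of rows would bring the entries of $z$ into $x$ and those of $y$ into $x'$. By Lemma 2.1, a swap carries out each transposition in all but fewer than $q$ of these columns. So we reach $x_l=0$ and $x'_l=g$ for some $l$. Now swap $x,x'$ on $\{j,l\}$.

If $g$ is frequent, the average number of suitable columns in $H_g\setminus F$, over all pairs $(y,z)$, is at least $(5q^4-q)/(2q^3)\ge2q$. ∎

In particular, the frequent entries of a head column can be permuted arbitrarily among their positions.

**Claim 2.** Let $x_j=g$ be a rare head entry, and suppose $|F|\le\#\{h:m(h)<m(g)\}$. Then swaps can move this entry into a clean row. Until that happens, the only rare head entries that move are entries $h$ with $m(h)>m(g)$, and each moves into a row that is clean at that time.

*Proof.* Use downward induction on $m(g)$. Some row has zeros in at least a fraction $1/q$ of the columns of $H_g\setminus F$. After a swap with that row, $x$ vanishes on a set $S\subseteq H_g\setminus F$ with
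$$|S|\ge5q^3-1-q\ge4q^2.$$
If some row has $2q$ entries equal to $g$ in $S$, apply Claim 1.

Otherwise, more than $2q\,m(g)$ rows have an entry $g$ in $S$. At most $2q\,m(g)$ rows have a head entry $h$ with $m(h)\le m(g)$. So there are a row $y$ and a column $l\in S$ such that $y_l=g$ and both head entries $h$ of $y$ satisfy $m(h)>m(g)$.

Make $y$ clean by induction, leaving $F\cup\{l\}$ untouched. Then arrange $y_j=0$ by Claim 1, again leaving these columns untouched. Finally swap $x,y$ on $\{j,l\}$. ∎

By Claim 2, we may arrange that no row of either table has two rare head entries. Compatibility then lets us number the rows so that the rare head entries of $u$ and $v$ agree, position by position. After permuting frequent entries, all heads agree.

The resulting binomial lies in the ideal of the tree whose single inner edge separates $\{1,2\}$ from the other leaves. A nontrivial swap on $S$ lies in the ideal of the tree whose single inner edge separates $S$ from its complement. This proves the Donten-Bury–Michałek conjecture for $n\ge5q^5$.

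For the degree bound, replace each head by its sum. The new tables are compatible, so they are connected by moves of degree at most $\phi(G,n-1)$. Lift these moves, carrying each head as a unit, and finish with swaps on $\{1,2\}$. ∎

It therefore suffices to prove the upper bounds for $n\le5q^5$, where $\log(nq)=O(\log q)$.

## 6. A criterion for linking tables

In this section, $\chi$ may be any map from flows to $0/1$ vectors such that $\chi(u)=\chi(v)$ expresses compatibility.

A vector $p$ has *cost at most $c$ over* a set $Y$ of flows if
$$p=\chi(U)-\chi(C),$$
where $U$ and $C$ are tables of degree at most $c$ and all rows of $C$ belong to $Y$. We fix such an expression and call the rows of $C$ the *catalysts* of $p$. Costs are subadditive. If a flow $f$ occurs in a table compatible with $C$, then $-\chi(f)$ has cost at most $\deg C$ over the rows of $C$.

Fix integers $P\ge20$ and $1\le\rho\le P$, and a real subspace $V$ spanned by $0/1$ vectors $z_1,\dots,z_\rho$. A *splitting* of a table $u$ consists of a set of at most $\rho$ of its rows, called the *core*, together with a decomposition of $\chi(x)$ into at most $P$ summands for each distinct row $x$. The summands are called the *pieces* of $x$, and they must satisfy two conditions:

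* **(S1)** Each piece of $x$ has cost at most $P$ over the core rows $m$ with $u_m\ge u_x/P$.
* **(S2)** Each piece is congruent modulo $V$ to an integer vector of $\ell_1$-norm at most 2.

**Proposition 6.1.** Suppose $\chi$ has at most $P$ coordinates. Let $u,v$ be compatible tables of degree $d\ge P^{64\rho}$, each having at most $P$ distinct rows and a splitting. Then $u$ and $v$ are linked.

*Proof.* We distribute the pieces among many bins. In each bin, the pieces of $u$ and those of $v$ will assemble into tables whose $\chi$-vectors differ by a short vector in $V$. The Steinitz lemma, used as in [EW], then finishes the proof.

**Step 1: a network.** Take the vertex set $W=\{0\}\cup\{\pm e_a\}$, where $a$ runs over the coordinates. Give the pieces of $u$ the sign $\sigma=1$, and those of $v$ the sign $\sigma=-1$.

For each piece $p$, write $\sigma p\equiv\alpha+\beta\pmod V$ with $\alpha,\beta\in W$. Introduce two arcs labelled $p$, namely $-\beta\to\alpha$ and $-\alpha\to\beta$. Give each of them the weight $w_e$ equal to half the multiplicity of the row to which $p$ belongs. There are fewer than $P^3$ arcs and vertices in total.

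Let $\partial t$ denote inflow minus outflow. For any arc weights $t$,
$$\sum_et_e\sigma_ep_e\equiv\sum_{\alpha\in W}\partial t(\alpha)\,\alpha\pmod V.\tag{3}$$
For $t=w$, the left side is $\chi(u)-\chi(v)=0$. Also $\partial w(-\alpha)=-\partial w(\alpha)$, by the symmetry of the arcs. Hence there are real numbers $\zeta_j$ such that
$$\partial w(\alpha)=\Big\langle\sum_j\zeta_jz_j,\ \alpha\Big\rangle.$$

We need the following rounding fact. *For any real arc weights $y$, there are integer weights $t$ such that each coordinate of $(t,\partial t)$ is the floor or ceiling of the corresponding coordinate of $(y,\partial y)$. Moreover, every coordinate within $P^{-3}$ of an integer is rounded to that integer.*

Indeed, by total unimodularity, $y$ is the expectation of a random integer vector satisfying the floor and ceiling conditions. Each nearly integral coordinate is rounded the wrong way with probability at most $P^{-3}$. A union bound proves the fact.

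**Step 2: the sizes of the bins.** Put $K=P^{9\rho}$. For $s=kP^8/d$, with $k=0,\dots,P^{45\rho}$, consider the fractional parts of
$$s\zeta_j,\qquad su_m/P^7,\qquad sv_m/P^7,$$
where $m$ runs over the respective cores. There are at most $3\rho$ such numbers. By pigeonhole, some $s_0<\dots<s_K$ give points in the same box of side $P^{-12}$.

For an interval $I=\{i+1,\dots,i'\}\subseteq[K]$, put
$$\tau_I=s_{i'}-s_i,\qquad b_I(\alpha)=\Big\langle\sum_j\big(\lfloor s_{i'}\zeta_j\rfloor-\lfloor s_i\zeta_j\rfloor\big)z_j,\ \alpha\Big\rangle.$$
Both are additive in $I$. The vector $b_I$ is integral, and
$$\|b_I-\tau_I\,\partial w\|_\infty\le P^{-11},\qquad P^8/d\le\tau_I\le P^{-11}.$$

Each core row $m$ of $u$ is either *small* for $I$, meaning $\tau_Iu_m\le P^{-5}$, or *large* for $I$, meaning $\tau_Iu_m\ge P^7/2$. The same holds for $v$. Call an arc *forbidden* for $I$ if its piece has a small catalyst. By (S1), such an arc has $\tau_Iw_e\le P^{-4}$.

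**Step 3: filling the bins.** Bisect $[K]$ repeatedly, down to singletons. For each resulting interval $I$, we construct a nonnegative integer vector $t_I$ such that:

* $\partial t_I=b_I$;
* $t_I$ vanishes on the arcs forbidden for $I$;
* $\|t_I-\tau_Iw\|_\infty\le1+\operatorname{depth}(I)\le P^3$.

For $I=[K]$, round $\tau_Iw$. If $I$ is bisected into $I'$ and $I''$, put $\kappa=\tau_{I'}/\tau_I$. Obtain $t_{I'}$ by rounding $\kappa t_I$, and set $t_{I''}=t_I-t_{I'}$. Both vectors are nonnegative, and the error grows by at most 1. Since $\|\kappa b_I-b_{I'}\|_\infty\le2P^{-11}$, both have the correct divergence.

Suppose that an arc $e$ is forbidden for $I'$ but not for $I$. Then some catalyst is small for $I'$ and large for $I$, so $\kappa\le2P^{-12}$. Consequently
$$\kappa t_I(e)\le\tau_{I'}w_e+\kappa P^3\le P^{-3},$$
and this coordinate is rounded to zero. The argument for $I''$ is symmetric. Arcs forbidden for $I$ already have weight zero.

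For $l\in[K]$, bin $l$ receives $t_{\{l\}}(e)$ copies of the piece labelling $e$, for every arc $e$. Its *proportion* is $\tau_{\{l\}}$. Bin $0$ receives all remaining pieces. It has proportion $1-\tau_{[K]}\ge\frac12$, and we call a row large for it by the same rule as before.

The remaining numbers of pieces are nonnegative. Indeed, if $t_{[K]}$ uses any piece of a row $x$ of $u$, then $\tau_{[K]}u_x>P^{-3}$, so $u_x>P^8$. It uses at most $\tau_{[K]}u_x+2\le u_x$ copies of each piece. In this case, all catalysts of all pieces of $x$ are large for bin $0$, by (S1). The same applies to $v$.

**Step 4: reassembly.** In a bin of proportion $\tau$, each piece of a row $x$ of $u$ occurs a number of times within $2P^3$ of $\tau u_x$. Assemble as many complete copies of each row as possible. At most $4P^5$ pieces remain, and they require at most $4P^6$ catalysts in total.

By Step 3, all these catalysts are large for the bin. Every large row has been assembled at least $P^7/2-2P^3>4P^6$ times. We can therefore absorb each remaining piece $\chi(U)-\chi(C)$ by replacing $C$ with $U$.

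This gives a table $u_l$ such that $\chi(u_l)$ is the sum of the $u$-pieces in bin $l$. It still contains a most frequent row $x$ of $u$, because $\tau u_x\ge(P^8/d)(d/P)=P^7$. Define $v_l$ in the same way.

The vectors $\delta_l=\chi(u_l)-\chi(v_l)$ sum to zero. For $l\ge1$ they lie in $V$, by (3) and the definition of $b_I$. Hence $\delta_0\in V$ as well. Exactly proportional numbers of pieces would give difference zero, so
$$\|\delta_l\|_\infty\le2P^2\cdot2P^3\cdot P\le P^7.$$

**Step 5: conclusion.** By (F3), we can order the $K+1$ vectors $\delta_l$ so that all partial sums have norm at most $P^8$. Some projection to at most $\rho$ coordinates is injective on $V$. So $V$ contains at most $(2P^8+1)^\rho\le K$ integer points of norm at most $P^8$.

Two of the partial sums of lengths $0,\dots,K$ therefore coincide. Thus $\sum_{l\in J}\delta_l=0$ for a nonempty proper set $J$ of bins. In the sequence
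$$u,\qquad\sum_lu_l,\qquad\sum_{l\in J}v_l+\sum_{l\notin J}u_l,\qquad\sum_lv_l,\qquad v,$$
consecutive tables are compatible and share a row. ∎

In both applications we construct a subspace for each table separately, and take $V$ to be the sum of the two.

## 7. The general upper bound

**Proposition 7.1.** $\phi(G,n)\le\exp\big(O(q\log^4(nq))\big)$.

Together with Theorem D(2), this completes the proof of Theorem B.

*Proof.* Put $L=\lceil\log_2(nq^2)\rceil$. By Lemma 2.2, we may assume that the set $X$ of distinct rows of a table has at most $2^L$ elements. By Proposition 6.1, it suffices to find a splitting with $\rho=O(qL^3)$ and $P=2^{O(L)}$. Order $X$ by nonincreasing multiplicity.

**Step 1: anchors.** Let $S_1,\dots,S_{4L}$ be independent uniformly random subsets of $[n]$. Two rows are *connected in* $Y\subseteq X$ if they are joined by a chain in $Y$ whose consecutive terms $y,y'$ satisfy $y(S_k)=y'(S_k)$ for some $k$.

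Build a set $M\subseteq X$ by scanning $X$ in order. Suppose some $m$ already in $M$ is connected to the current row $x$ in $M_{<x}\cup\{x\}$ with probability at least $\frac12$. Then choose one such $m$ as the *anchor* $m(x)$. If there is no such $m$, add $x$ to $M$.

We claim that $|M|\le4qL$. For $x\in M$, let $\beta_k(x)\in[0,L]$ be the binary logarithm of the size of the component of $x$ in $M_{\le x}$, using only $S_1,\dots,S_k$.

The function $x\mapsto x(S_{k+1})$ divides $M$ into at most $q$ classes. Suppose that $x$ is not first in its class, and let $y$ be its predecessor there. The components counted by $\beta_k(x)$ and $\beta_k(y)$ both lie in the component counted by $\beta_{k+1}(x)$. By AM–GM,
$$\beta_{k+1}(x)\ge\tfrac12\big(\beta_k(x)+\beta_k(y)\big)+\mathbf 1[\text{the two components are disjoint}].$$
The row $y$ depends only on $S_{k+1}$. Since $x$ was added to $M$, the indicator has conditional expectation at least $\frac12$.

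For the first row of a class, use $\beta_{k+1}\ge\beta_k$. Summing along a class loses at most $L/2$ at its last row. Therefore
$$\mathbb E\sum_{x\in M}\big(\beta_{k+1}(x)-\beta_k(x)\big)\ge\frac{|M|-q}2-\frac{qL}2\ge\frac{|M|}2-qL.$$
Summing over $0\le k<4L$ gives $L|M|\ge4L(|M|/2-qL)$. This proves the claim.

**Step 2: the subspace.** For each column $i$, the tuple $(S_k\triangle\{i\})_k$ is again uniformly distributed. Take $2L$ independent tuples, and apply a union bound over the fewer than $2^{2L}$ pairs $(x,i)$. After closing under complements, we obtain a family $\mathcal F$ of at most $16L^2$ sets with the following property.

*For every $x\in X\setminus M$ and every $i$, there is a simple chain from $x$ to $m(x)$ in $M_{<x}\cup\{x\}$ such that each link $(y,y')$ satisfies*
$$y(S\cup\{i\})=y'(S\cup\{i\})\quad\text{for some }S\in\mathcal F\text{ with }i\notin S.\tag{4}$$
Here we used that two flows with equal sums on a set have equal sums on its complement.

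For $S\in\mathcal F$ and $y\in X$, let $y^S$ be the first row of $X$ with the same sum on $S$ as $y$. Put $M$ and all the rows $y^S$ into the core. Write $\chi_S(y)=\sum_{i\in S}e_{i,y_i}$. Let $V$ be spanned by the vectors $\chi(m)$ for $m\in M$, and by the vectors $\chi_S(y^S)$. So far there are $O(qL^2)$ core rows and spanning vectors. A row of $M$ is its own single piece.

**Step 3: one piece for each column.** For a link as in (4), define two flows:

* $f$ equals $y^S$ on $S$, equals $y$ at $i$, and equals $y'$ elsewhere;
* $f'$ equals $(y')^S$ on $S$, and equals $y'$ elsewhere.

Then
$$\chi(f)-\chi(f')\equiv e_{i,y_i}-e_{i,y'_i}\pmod V.$$
One swap produces $f'$ from the rows $y'$ and $(y')^S$. Two swaps produce $f$ from the rows $y$, $y'$ and $y^S$. So $-\chi(f')$ has cost at most 2 over the former rows, and $-\chi(f)$ has cost at most 3 over the latter.

Let $p_{x,i}$ be the sum of $\chi(f)-\chi(f')$ along the chain, directed from $x$ to $m(x)$. Then
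$$p_{x,i}\equiv e_{i,x_i}-e_{i,m(x)_i}\pmod V.$$
The row $x$ never plays the role of $y'$. Hence $p_{x,i}$ has cost $O(|M|)$ over core rows earlier than $x$, and it satisfies (S1) and (S2). Its negative has cost $O(|M|)$ if $x$ is also allowed as a catalyst.

**Step 4: the last piece.** The remainder
$$p_{x,0}=\chi(x)-\sum_{i=1}^np_{x,i}$$
is congruent to $\chi(m(x))$, so it lies in $V$. Both $p_{x,0}$ and $-p_{x,0}$ have cost at most $c=O(n|M|)$ over $x$ and earlier core rows.

Scan $X\setminus M$ in order. Add $x$ to a set $M'$ unless $p_{x,0}$ is a combination, with coefficients $0,\pm1$, of the vectors $p_{y,0}$ for rows $y$ already in $M'$. Add $M'$ to the core. Now every $p_{x,0}$ has cost at most $c|X|$ over core rows no later than $x$, so it satisfies (S1).

By construction, the subset sums of $(p_{y,0})_{y\in M'}$ are distinct. They are integer points of $V$ of sup-norm at most $c|X|$. Thus
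$$2^{|M'|}\le(2c|X|+1)^{\dim V},$$
and $|M'|=O(qL^3)$. This gives the required splitting. ∎

## 8. The cap set upper bound

Call a list of zero-sum triples $(a_j,b_j,c_j)_{j\le r}$ in $G$ *rigid* if the only permutations $\sigma,\tau$ satisfying
$$a_j+b_{\sigma(j)}+c_{\tau(j)}=0\quad\text{for all }j$$
are $\sigma=\tau=\mathrm{id}$. This notion is analogous to the uniquely solvable puzzles of [CKSU]. Let $r(G)$ be the largest length of a rigid list. The $b_j$ must be distinct, so $r(G)\le q$.

**Proposition 8.1.** $\phi(G,n)\le\exp\big(O(r(G)\,D(G)^5\log(nq))\big)$.

This implies the upper bound in Theorem C(2). Indeed, the $r!$ simultaneous reorderings of a rigid list form a tricolored sum-free set in $G^r$. For $G=\mathbb Z_m^k$, (F2) gives
$$(r/e)^r\le r!\le3\theta_m^{kr}.$$
So $r(G)\le3e\,\theta_m^k$. Also $D(G)=O(k)$, and Theorem D(2) lets us assume that $\log(nq)=O(k)$.

*Proof.* Let $u,v$ be compatible of degree $d$, each with at most $R=nq^2$ distinct rows. We may assume $d\ge24n^2R$. Write $r=r(G)$.

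**Step 1: nearby reference rows.** We link $u$ to a table with at most $R+3n$ distinct rows. This table will have a row $o$ that differs in at most $9D^3$ columns from a row $o'$ of $v$. Both $o$ and $o'$ will have multiplicity at least $\lfloor d/(24n^2R)\rfloor$.

Let $z$ be a most frequent row of $u$. Color the columns independently and uniformly with $2D$ colors, and let $S_k$ be the color classes. For a row $x$, call column $i$ *good* if for every $k$ there is a set $B$ with
$$i\in B\subseteq S_k\cup\{i\},\qquad x(B)=z(B).$$
For fixed $k$, failure of this condition is independent of the color of $i$. By Lemma 2.1, it fails for fewer than $D$ columns of $S_k$. So in expectation it fails for at most $2D^2$ columns altogether. Hence the expected number of columns that are not good for $x$ is at most $4D^3$.

Choose a row $o'$ of $v$ at random, according to multiplicity. For each $i$, choose a random row $x^i$ of $u$ in the same way, conditioned on $x^i_i=o'_i$. By compatibility, each $x^i$ is distributed as a random row of $u$.

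The probability that one of these $n+1$ rows has multiplicity below $d/(4nR)$ is at most $(n+1)/(4n)<\frac12$. By Markov's inequality, we can therefore fix all choices so that none of them does, and so that column $i$ is good for $x^i$ with at most $8D^3$ exceptions.

By Lemma 2.1, partition all but fewer than $D$ of the nonexceptional columns into sets $I$ with $|I|\le D$ and $o'(I)=z(I)$. For a given $I$, assign to its elements distinct colors that do not occur in $I$. The corresponding sets $B_i$, for $i\in I$, are pairwise disjoint.

Swap a copy of $z$ with $x^i$ on $B_i$, for each $i\in I$. This produces a row that agrees with $o'$ on $I$. Do this for every $I$. Then swap one further copy of $z$ with each of the resulting rows on its set $I$. This produces a row $o$ within distance $8D^3+D\le9D^3$ of $o'$.

The whole operation is a move on at most $3n$ rows. Our multiplicity bounds allow us to perform it $\lfloor d/(24n^2R)\rfloor$ times. Replace $u$ by the result.

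From now on, use the coordinates
$$\chi(x)=e_0+\sum_{i:\,x_i\ne o_i}e_{i,x_i}.$$
They define the same compatibility relation.

**Step 2: the splitting.** We treat each table separately. Let $z$ now denote its reference row, $o$ or $o'$, and put $z$ into its core.

We will *mark* certain values, starting with those of $o$ and $o'$. Let $V$ be spanned by $e_0$ and the vectors $e_{i,g}$ of the marked values with $g\ne o_i$. Modulo $V$, the vector $\chi(y)$ is the sum of the unit vectors of the unmarked values of $y$.

Call a flow *short* if it differs from $z$ in at most $D$ columns. Partitioning $[n]$ into minimal zero-sum sets for $y-z$ *cuts* any flow $y$ as
$$\chi(y)=\chi(y^1)+\dots+\chi(y^k)-(k-1)\chi(z),\qquad k\le n.$$
Here the flows $y^j$ are short and use only values of $y$ and $z$.

For each distinct row $x$, we maintain an identity
$$\chi(x)=p_x+\sum_{y\in\mathcal L_x}\chi(y),\tag{5}$$
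where $p_x\in V$ and $\mathcal L_x$ is a list of short flows. Begin by cutting $x$.

Perform $D$ rounds. Each round starts with an empty list $Y$. It scans the flows $y\in\mathcal L_x$ present at the start of the round, taking the rows $x$ in order of nonincreasing multiplicity. For each $y$, apply the first case that fits.

1. If $y$ has at most two unmarked values, do nothing.
2. Suppose some table compatible with $Y+y$ has no row containing all the unmarked values of $y$. Replace $y$ by the rows of that table, and cut them. Subtract $\chi(Y)$ and the resulting multiple of $\chi(z)$ from $p_x$.
3. Otherwise append $y$ to $Y$, mark its values, and put $x$ into the core.

All values of $Y$ are marked, so $p_x$ stays in $V$. Each round lowers the largest number of unmarked values of a listed flow, unless that number is already at most two. After $D$ rounds, all terms of (5) therefore satisfy (S2).

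**Step 3: in each round, $|Y|\le9r/2$.** Each member of $Y$ had at least three unmarked values when it was appended. Choose three of them. By averaging, there is a partition $[n]=S_1\sqcup S_2\sqcup S_3$ that puts the three chosen columns into different parts for at least $2|Y|/9$ members.

We claim that the triples $(y(S_1),y(S_2),y(S_3))$ of these members form a rigid list. Otherwise, take nontrivial permutations $\sigma,\tau$ as in the definition. Let $y$ be the last member moved by either of them. Recombining the three parts according to $\sigma,\tau$, and leaving the other members alone, gives a table compatible with $Y_{\le y}$. In this table, the three parts of $y$ are not all in one row.

The three chosen values of $y$ occur only once each in $Y_{\le y}$. So no row of the new table contains all three, and case 2 would have applied to $y$. This contradiction proves the claim.

**Step 4: the parameters.** The core has $O(rD)$ rows, and $V$ has $O(D^3+rD^2)$ spanning vectors. So we may take $\rho=O(rD^3)$.

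A round multiplies the lengths of the lists by at most $n(|Y|+1)=O(nq)$. All list lengths are therefore bounded by some $\ell=(nq)^{O(D)}$.

Suppose that at the start of a round, each $p_x$ has cost at most $c$ over $z$ and the core rows no later than $x$. If $y\in\mathcal L_{x'}$ is appended to $Y$, then $x'$ enters the core. Identity (5) for $x'$, as it stood at the start of the round, shows that $-\chi(y)$ has cost at most $c+\ell+1$ over $z$ and the core rows no later than $x'$.

This flow $y$ is used in case 2 only for rows $x$ no earlier than $x'$. So the cost statement persists after the round, with $c$ replaced by
$$c+\ell\,|Y|\,(c+\ell+1)+\ell.$$
After $D$ rounds, all costs are $(nq)^{O(D^2)}$. By Step 1, the multiplicity of $z$ is large enough for (S1). Thus (5) is a splitting with $\log P=O(D^2\log(nq))$, and Proposition 6.1 completes the proof. ∎

## 9. Remaining questions

For cyclic groups and trees of unbounded valence, our bounds on $\log\phi$ differ by a factor of $\log^4q$. We have not determined the exponent for general mixed products of cyclic groups. We also do not know whether $\mathbb Z_{12}$ is the smallest counterexample.
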